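\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\m}{\mathbf{m}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Depth of Members of Deep $\Pi^0_1$ Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how deep, in the sense of Bennett, the members of a deep $\Pi^0_1$ class must be. Bienvenu and Porter proved that they are order-deep: if the $n$-th level of the class has a priori probability $O(2^{-g(n)})$, their argument separates the time-bounded and the unbounded complexity of the first $n$ bits of a member by about $g(n)/2$. We raise this gap to a constant multiple of $2^{g(n)-K(g(n))}$ and show that the new bound is optimal for every rate $g$ that can occur. We then prove a converse: a sequence belongs to a deep $\Pi^0_1$ class if and only if every time-bounded compression of its initial segments can be effectively improved. Lastly, we extend the conclusion of strong depth to classes that are not deep, up to a sharp threshold given by the rate of convergence of Chaitin's $\Omega$.
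\end{abstract}

\maketitle

\section{Introduction}

In Bennett's theory of logical depth \cite{Ben95}, an object is deep when its short descriptions all take a long time to decode. For a sequence $X\in\cs$ this is measured by the gap $K^t(X\uh n)-K(X\uh n)$ between time-bounded and unbounded prefix-free complexity. The sequence is strongly deep if the gap tends to infinity for every computable time bound $t$. Following Moser and Stephan \cite{MS17}, it is $G$-deep if for every such $t$ the gap is eventually at least $G(n)$, and order-deep if this holds for some computable, non-decreasing and unbounded $G$.

Building on work of Levin \cite{Lev13}, Bienvenu and Porter \cite{BP16} defined a notion of depth for $\Pi^0_1$ classes. Let $T_n$ be the set of $n$-bit initial segments of members of a $\Pi^0_1$ class $\P$, and let $\M$ be the universal continuous semimeasure. Then $\P$ is deep if $\M(T_n)=O(2^{-g(n)})$ for some computable order $g$, which we call a \emph{rate} for $\P$. The main theorem of \cite{BP24} links the two notions: every member of a deep $\Pi^0_1$ class is order-deep. For a class of rate $g$, its proof yields a gap of about $g(n)/2$.

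Our aim is to find the true size of this gap, which turns out to be exponentially larger. We prove that if $\P$ has rate $g$, then for every computable time bound $t$ there is an $\eps>0$ such that
\[
K^t(X\uh n)-K(X\uh n)\geq \eps\, 2^{g(n)-K(g(n))}-1
\]
for all $X\in\P$ and all $n$. This follows from an inequality that holds for arbitrary running times. The rates of nonempty classes are exactly the computable orders $g\leq\log (n+1)+O(1)$, and we show that the bound is optimal for each of them. Under a mild regularity condition on $g$ we obtain a complete answer: for any non-decreasing function $G$,
\[
\text{all members of all classes of rate $g$ are $G$-deep}\iff G(n)=o\bigl(2^{g(n)-K(g(n))}\bigr).
\]
For example, when $\M(T_n)=O(1/n)$, the guaranteed gap improves from $\frac12\log n$ to $n/(\log n)^2$, and it cannot be improved to $n/\log n$. Large gaps were known for particular sequences, beginning with Barzdins' c.e.\ set of linear time-bounded complexity \cite{Bar68}, and Moser and Stephan found sequences of linear depth in every high degree \cite{MS17}. Here the gap is forced by the rate of the class alone.

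Two further questions are raised by the theorem of Bienvenu and Porter. The first is whether it has a converse. They showed that an order-deep sequence need not belong to a deep class, even if it is also complex \cite[Theorem 23]{BP24}. We show that what is missing is uniformity: $X$ belongs to a deep $\Pi^0_1$ class if and only if from any computable time bound one can compute another under which all initial segments of $X$, past a computed length, have strictly shorter descriptions.

The second question is how far the hypothesis can be weakened. Let $\delta_n$ be the distance from Chaitin's $\Omega$ to its stage $n$ approximation; it tends to $0$ more slowly than $2^{-g(n)}$ for every computable order $g$. We show that the members of $\P$ are strongly deep as soon as $\M(T_n)=O(\delta_n\psi(\delta_n))$ for a computable function $\psi$ that vanishes at $0$. This covers all deep classes, as well as some nonempty classes with no order-deep member. The condition $\M(T_n)=O(\delta_n)$, on the other hand, allows a shallow member.

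We proceed as follows. Section~\ref{sec-background} fixes notation and collects the standard facts that we use. The lower bound is proved in Section~\ref{sec-members} and its optimality in Section~\ref{sec-optimal}. Section~\ref{sec-converse} characterizes the members of deep classes, and Section~\ref{sec-beyond} treats classes that are not deep.

\section{Background}\label{sec-background}

We refer to \cite{DH10} for algorithmic randomness. We write $f\leq^\times g$ if $f\leq c\cdot g$ for some constant $c$, and logarithms are in base $2$. An \emph{order} is a non-decreasing unbounded function $g:\omega\to\omega$, and $g^{-1}(k)$ is the least $n$ with $g(n)\geq k$. A \emph{time bound} is a total non-decreasing function, and $(\phi_e)_{e\in\omega}$ is a standard list of the partial computable functions.

\subsection{Complexity and semimeasures}

Fix a universal prefix-free machine, on which only programs of length at most $s$ halt within $s$ steps. Let $K_s(\sigma)$ be the least length of a program that outputs $\sigma$ within $s$ steps, or $\infty$ if there is none. Thus $K(\sigma)=\lim_sK_s(\sigma)$ and $K^t(\sigma)=K_{t(|\sigma|)}(\sigma)$. We put $\m=2^{-K}$ and $\m_s=2^{-K_s}$. A number $n$ is identified with the string $0^n$, and pairs are coded in a standard way. The value of a semimeasure on a set of strings is the sum of its values on the elements.

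By the coding theorem, every non-negative lower semicomputable function with finite sum is $\leq^\times\m$. In particular $\m(k)\geq^\times(k+1)^{-2}$, and $\m(x)\leq^\times\m(f(x))$ on the domain of any partial computable $f$.

We fix a universal lower semicomputable continuous semimeasure $\M$, with a computable non-decreasing rational approximation $(\M_s)_{s\in\omega}$. If $S$ is a prefix-free set of extensions of $\sigma$, then $\M(S)\leq\M(\sigma)\leq1$.

\begin{lem}\label{lem-M}{\ }
\begin{itemize}
\item[(i)] $\sum_{\tau\succeq\sigma}\m(\tau)\leq^\times\M(\sigma)$.
\item[(ii)] If $h$ is computable, then $\M(\sigma)\leq^\times(k+1)^2\m(\sigma)$ whenever $|\sigma|=h(k)$.
\item[(iii)] If $(\Gamma_b)_{b\in\omega}$ are uniformly computable total monotone maps on strings, then for all $n$, $b$ and $\tau$,
\[
\M(\{\sigma: |\sigma|=n,\ \Gamma_b(\sigma)\succeq\tau\})\leq^\times(b+1)^2\M(\tau).
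\]
\end{itemize}
\end{lem}

\begin{proof}
The left side of (i) is a lower semicomputable continuous semimeasure. For (ii), apply the coding theorem to $\sigma\mapsto\sum_{k:h(k)=|\sigma|}(k+1)^{-2}\M(\sigma)$. For (iii), let $P_b(\tau)$ be the value of $\M$ on the set of minimal $\sigma$ with $\Gamma_b(\sigma)\succeq\tau$. This bounds the left side, and $\frac12\sum_b(b+1)^{-2}P_b$ is a lower semicomputable continuous semimeasure.
\end{proof}

\subsection{Tails of the universal semimeasure}\label{subsec-tails}

Our main bound is expressed by the quantity
\[
\Lambda(k,s)=\sum_{u\geq s}\m(k,u),
\]
the a priori probability of producing $k$ together with a number that is at least $s$. We also use the following version of $\Omega$ and its approximation:
\[
\Omega=\sum_\sigma\m(\sigma),\qquad \Omega_s=\sum_{|\sigma|<s}\m_s(\sigma),\qquad \delta_s=\Omega-\Omega_s.
\]

\begin{lem}\label{lem-tails}{\ }
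\begin{itemize}
\item[(i)] $\Lambda(k,s)\leq^\times\m(k)$.
\item[(ii)] If $f(k,s)$ is computable and strictly increasing in $s$, then $\Lambda(k,s)\leq^\times\Lambda(k,f(k,s))$.
\item[(iii)] $\sum_{u\geq s}\m(u)\leq\delta_s\leq^\times\sum_{u\geq s}\m(u)$.
\item[(iv)] If $f$ is computable and strictly increasing, then $\delta_s\leq^\times\delta_{f(s)}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply the coding theorem to $\Lambda(\cdot,0)$. For (ii), sum the inequality $\m(k,u)\leq^\times\m(k,f(k,u))$ over $u\geq s$. The first inequality in (iii) holds by definition, and the second because $\Omega_{u+1}-\Omega_u\leq^\times\m(u)$. Given (iii), part (iv) is proved like (ii).
\end{proof}

For $v<2^k$, let $s(k,v)$ be the least $s$ with $\Omega_s\geq v2^{-k}$. This is a partial computable function. Call $v$ \emph{correct for $k$} if it is the largest $v<2^k$ for which $s(k,v)$ is defined. In that case $\Omega\leq(v+1)2^{-k}$, and so $\delta_{s(k,v)}\leq2^{-k}$.

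\subsection{Depth notions}

Given $G:\omega\to[0,\infty)$, a sequence $X$ is \emph{$G$-deep} if, for each computable time bound $t$, we have $K^t(X\uh n)-K(X\uh n)\geq G(n)$ for almost all $n$. It is \emph{strongly deep} if it is $G$-deep for every constant $G$, and \emph{shallow} otherwise. It is \emph{order-deep} if it is $G$-deep for some computable order $G$.

For a $\Pi^0_1$ class $\P$, we always write $T$ for the tree of initial segments of members of $\P$, and $T_n$ for its $n$-th level. The tree $T$ is co-c.e., and $T[u]$ denotes a uniformly computable decreasing sequence of sets with intersection $T$. Note that $\M(T_n)$ is non-increasing in $n$. We say that $\P$ has \emph{rate} $g$ if $g$ is a computable order and $\M(T_n)\leq^\times2^{-g(n)}$. The class is \emph{deep} if it has a rate, and \emph{negligible} if $\M(T_n)\to0$.

\section{Members of deep $\Pi^0_1$ classes}\label{sec-members}

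The proof of \cite[Theorem 9]{BP24} waits until a level of $T$ has small weight under a given computable semimeasure, and then multiplies the weights of the surviving strings. We iterate that step, applying it to the universal semimeasure itself. On a level of weight $2^{-k}$, doubling $\m$ on all surviving strings costs only $O(2^{-k})$. The class must respond by removing strings until the weight is small again, and then we can double once more at the same price. A budget of $\m(k)$ therefore buys about $2^k\m(k)$ doublings, each of which saves one bit.

\begin{thm}\label{thm-main}
Let $\P$ be a $\Pi^0_1$ class of rate $g$. There is an $\eps>0$ such that the following hold for all $n$ and all $\sigma\in T_n$.
\begin{itemize}
\item[(i)] For every $s\in\omega$,
\[
K_s(\sigma)-K(\sigma)\geq\eps\,2^{g(n)}\Lambda(g(n),s)-1.
\]
\item[(ii)] For every computable time bound $t=\phi_e$,
\[
K^t(\sigma)-K(\sigma)\geq\eps\,2^{g(n)-K(g(n))-K(e)}-1.
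\]
\end{itemize}
\end{thm}

\begin{proof}
Let $S_k=\{\sigma\in T: g(|\sigma|)=k\}$, and define the finite set $S_k[u]$ in the same way from $T[u]$. Each string in $S_k$ extends a string in $T_{g^{-1}(k)}$. By Lemma~\ref{lem-M}(i), there is thus an integer $C>0$ with $\m(S_k)\leq C2^{-k}$ for all $k$. Our budget for $S_k$ and its approximation are
\[
\beta(k)=\Lambda(k,0),\qquad\beta_s(k)=\sum_{u<s}\m_s(k,u).
\]
Then $\sum_k\beta(k)\leq1$ and $\beta(k)-\beta_s(k)\geq\Lambda(k,s)$.

For each $d\geq1$ we enumerate a function $q_d$ on strings, starting from $0$. For each $k$, put $\eta=4^dC2^{-k}$ and carry out rounds $r=1,2,\dots$ as follows, with $u_0=0$. Round $r$ searches for the least $u>u_{r-1}$ such that
\begin{itemize}
\item[(a)] $\beta_u(k)\geq r\eta$;
\item[(b)] $\m_u(S_k[u])\leq C2^{-k}$;
\item[(c)] if $r>1$, then $\m_u(\sigma)\geq2\m_{u_{r-1}}(\sigma)$ for all $\sigma\in S_k[u_{r-1}]$.
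\end{itemize}
If it finds one, it sets $u_r=u$ and adds $4^d\m_{u_r}(\sigma)$ to $q_d(\sigma)$ for each $\sigma\in S_k[u_r]$.

By (b) a round adds at most $\eta$ in total, so by (a) the rounds for $k$ add at most $\beta(k)$. Hence $\sum_d2^{-d}q_d$ is a lower semicomputable discrete semimeasure, and it is bounded by $C'\m$ for some constant $C'$. From now on fix $d$ with $2^d\geq2C'$. Whenever round $r$ for $k$ is completed, we get
\begin{equation}\label{eq-double}
\m(\sigma)\geq 2^{-d}q_d(\sigma)/C'\geq2\m_{u_r}(\sigma)\qquad\text{for all }\sigma\in S_k[u_r].
\end{equation}
On a finite set of strings, $\m_u$ is eventually equal to $\m$. So \eqref{eq-double} ensures that condition (c) of the next round holds for all large $u$. Condition (b) also holds for all large $u$, as $S_k[u]$ is eventually $S_k$. By induction, round $r$ is completed whenever $r\eta<\beta(k)$.

Now fix $\sigma\in S_k$ and $s$. Let $N$ be the number of integers $r$ with $\beta_s(k)<r\eta<\beta(k)$, so that $N\geq\Lambda(k,s)/\eta-1$. We claim that $\m(\sigma)\geq2^N\m_s(\sigma)$. This is trivial if $N=0$. Otherwise let $r$ be the least such integer. Rounds $r,\dots,r+N-1$ are completed, and $u_r>s$ by (a). Using \eqref{eq-double} and then (c),
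\[
\m(\sigma)\geq2\m_{u_{r+N-1}}(\sigma)\geq2^N\m_{u_r}(\sigma)\geq2^N\m_s(\sigma).
\]
This proves (i) with $\eps=1/(4^dC)$.

For (ii), let $k=g(n)$ and $u=\phi_e(g^{-1}(k+1))$. Then $u\geq t(n)$, and $(k,u)$ is a partial computable function of $(k,e)$. Therefore $\Lambda(k,t(n))\geq\m(k,u)\geq^\times\m(k)\m(e)$, with a constant independent of $k$ and $e$. So (ii) follows from (i), after decreasing $\eps$.
\end{proof}

As the gap is at most linear in $n$, the theorem limits how fast a rate can be.

\begin{cor}\label{cor-rates}
If a nonempty $\Pi^0_1$ class has rate $g$, then $g(n)\leq\log(n+1)+O(1)$.
\end{cor}

\begin{proof}
Choose a computable time bound $t$ with $K^t(\sigma)\leq2|\sigma|+O(1)$. For $k$ in the range of $g$, Theorem~\ref{thm-main}(ii) at length $g^{-1}(k)$ gives
\[
K(k)\geq k-\log(g^{-1}(k)+1)-O(1).
\]
A computable lower bound for $K$ on a computable set is bounded above. Hence $k\leq\log(g^{-1}(k)+1)+O(1)$ on the range of $g$, and it remains to note that $g^{-1}(g(n))\leq n$.
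\end{proof}

\section{The bound is optimal}\label{sec-optimal}

Given a computable order $g$, let $W_k=\{n: g(n)=k\}$. By Corollary~\ref{cor-rates}, if $g$ is the rate of a nonempty class then $|W_0|+\dots+|W_k|\geq^\times2^k$ for large $k$. We call $g$ \emph{regular} if the same holds term by term, that is, if for some $d$ we have $|W_k|\geq2^{k-d}$ for all $k\geq d$. Examples are $\lfloor\alpha\log(n+1)\rfloor$ for rational $\alpha\in(0,1]$, and $\lfloor\log\log(n+2)\rfloor$. The next theorem matches Theorem~\ref{thm-main}(i) for all large running times at once, up to a constant factor and an additive term $O(g(n)^2)$.

\begin{thm}\label{thm-sharp}
Let $g$ be a regular computable order, let $\eps>0$, and let $(n_k)_{k\in\omega}$ be a computable sequence with $n_k\in W_k$ for all large $k$. There are a $\Pi^0_1$ class $\P$ of rate $g$, a computable time bound $t_0$ and a constant $c$ with the following property. For every infinite $E\subseteq\omega$ there is an $X\in\P$ such that, for infinitely many $k\in E$,
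\[
K_s(X\uh n_k)\leq\eps\,2^k\Lambda(k,s)+ck^2\qquad\text{for all }s\geq t_0(n_k).
\]
\end{thm}

Before giving the proof, we draw two consequences.

\begin{cor}\label{cor-exact}
Let $g$ be a regular computable order and let $G:\omega\to[0,\infty)$ be non-decreasing, but not necessarily computable. The following are equivalent.
\begin{itemize}
\item[(i)] Every member of every $\Pi^0_1$ class of rate $g$ is $G$-deep.
\item[(ii)] $G(n)=o(2^{g(n)-K(g(n))})$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{thm-main}(ii) shows that (ii) implies (i). Suppose that (ii) fails, and let $n_k=\max W_k$ for large $k$. As $G$ is non-decreasing, there are $\gamma>0$ and an infinite set $E$ with $G(n_k)\geq\gamma2^{k-K(k)}$ for $k\in E$. By Lemma~\ref{lem-tails}(i) we can choose $\eps$ with $\eps\Lambda(k,s)\leq\gamma\m(k)/2$ for all $k,s$. Since $k^2=o(2^{k-K(k)})$, Theorem~\ref{thm-sharp} gives a member $X$ of a class of rate $g$ with $K^{t_0}(X\uh n_k)<G(n_k)$ for infinitely many $k$.
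\end{proof}

For instance, take $g(n)=\lfloor\alpha\log(n+1)\rfloor$. A gap of $n^\alpha/(\log n)^\theta$ is guaranteed if $\theta>1$, because then $k^{-\theta}=o(\m(k))$. It is not guaranteed if $\theta\leq1$, because $\m$ is summable.

Some regularity is to be expected in Corollary~\ref{cor-exact}. Removing the last bit of a string lowers the gap by at most a constant, up to a change of time bound, so a large jump of $g$ at $n+1$ already improves the bound at $n$. For arbitrary rates, our bound is still optimal at infinitely many lengths.

\begin{cor}\label{cor-all-rates}
Let $g$ be any computable order with $g(n)\leq\log(n+1)+O(1)$, and let $\eps>0$. There are a member $X$ of a $\Pi^0_1$ class of rate $g$ and a computable time bound $t$ such that $K^t(X\uh n)\leq\eps\,2^{g(n)-K(g(n))}$ for infinitely many $n$.
\end{cor}

\begin{proof}
Choose $d\geq1$ with $g^{-1}(k)\geq2^{k-d+1}$ for $k\geq d$, and for such $k$ put
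\[
n_k=2^{k-d}+\min_{l\geq k}\bigl(g^{-1}(l)-2^{l-d}\bigr).
\]
The $l$-th term under the minimum is at least $2^{l-d}$. Hence $(n_k)$ is computable, and the minimum is attained at $l=k$ for all $k$ in some infinite set $E$. Also $n_k\leq g^{-1}(k)$ and $n_{k+1}-n_k\geq2^{k-d}$. Let $g'$ take the value $k$ on $[n_k,n_{k+1})$ and the value $d-1$ below $n_d$. Then $g'$ is regular and $g'\geq g$, so a class of rate $g'$ has rate $g$. For $k\in E$ we have $n_k=g^{-1}(k)$, whence $k\leq g(n_k)\leq g'(n_k)=k$. Now apply Theorem~\ref{thm-sharp} to $g'$ and $E$ as in the previous proof.
\end{proof}

\subsection{A deep class with cheap blocks}

We start from the strategy used to show that the completions of arithmetic form a deep class \cite{Lev13,BP16}: whenever a level has weight above $2^{-j}$, fix one more bit so as to remove at least half of that weight. This fixes $O(2^j)$ bits. We need members for which only $O(2^j\m(j))$ bits are fixed, and this would follow if the weights removed at different levels had a finite sum. The obstacle is that weight removed at one level still counts at all lower levels. We get around it by labelling the blocks of a sequence, in such a way that the strings charged to any one label form a prefix-free set.

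A \emph{$j$-block} is a triple $(i,r,v)$ consisting of a \emph{label} $i\in\{0,\dots,j\}\cup\{*\}$, a \emph{counter} $r\in\{0,\dots,2^j\}$ and a string $v$ of length $2^{j+2}$. We code $j$-blocks injectively by strings of length $2^{j+3}$. A \emph{$j$-word} is a concatenation $y_0\cdots y_j$ in which each $y_l$ is an $l$-block.

For each $j$, the construction maintains a number $r_j$, initially $0$, and for each label $i$ a string $b_{j,i}$, initially empty. At a given moment, a $j$-block $(i,r,v)$ is
\begin{itemize}
\item \emph{alive} if $r\geq r_j$ and $v\succeq b_{j,i}$, and \emph{dead} otherwise;
\item \emph{distinguished} if $r=r_j$ and $v$ is $b_{j,i}$ followed by zeros;
\item \emph{ordinary} if it is alive but not distinguished.
\end{itemize}
A word $y_0\cdots y_j$ is \emph{legal} if, whenever $l<l'\leq j$ and $y_l,y_{l'}$ have the same label $i\neq*$, the block $y_l$ is distinguished at the start of stage $l'$. Put $w_*=1/4$ and $w_i=1/(8(i+1)^2)$. These weights have sum less than $1/2$.

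At stage $u$ we treat each $j\leq u$; note that legality of $j$-words has been decided by then. Let $D$ be the set of legal $j$-words whose last block is distinguished. Let $O_i$ be the set of legal $j$-words whose last block is ordinary with label $i$.
\begin{itemize}
\item[(A)] If $\M_u(D)>2^{-j}$, increase $r_j$ by one.
\item[(B)] Otherwise, if $\sum_i\M_u(O_i)>2^{-j}$, then for each label $i$ with $\M_u(O_i)\geq w_i2^{-j}$ append one bit to $b_{j,i}$. Choose it so that the set $A_{j,i,u}$ of words in $O_i$ whose last block thereby dies satisfies $\M_u(A_{j,i,u})\geq\M_u(O_i)/2$.
\end{itemize}
Let $\chi(j,i,u)$ be $1$ if a bit is appended to $b_{j,i}$ at stage $u$. Otherwise let it be $0$, and put $A_{j,i,u}=\emptyset$.

A dead block stays dead, and the $j$-words have total $\M$-weight at most $1$. Each use of (A) kills the last blocks of $j$-words of weight more than $2^{-j}$. In each use of (B), the selected labels carry weight more than $2^{-j-1}$, so the weight killed is more than $2^{-j-2}$. Hence, for each $j$, (A) is used fewer than $2^j$ times and (B) fewer than $2^{j+2}$ times. In particular we never run out of counter values or of bits, and the parameters for $j$ eventually settle.

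Let $\QQ$ be the $\Pi^0_1$ class of sequences $y_0y_1\cdots$ such that every $y_0\cdots y_j$ is a legal $j$-word and no $y_j$ ever dies. After the parameters for $j$ have settled, neither (A) nor (B) applies. So the set $Q_j$ of $j$-words that extend to members of $\QQ$ satisfies
\begin{equation}\label{eq-Q}
\M(Q_j)\leq2^{1-j}.
\end{equation}

\begin{lem}\label{lem-bits}
For all $k$, all $u$ and all $i\leq k/2$,
\[
\chi(k-i,i,u)\leq^\times(i+1)^42^{k-i}\,\m(k,u)
\]
and
\[
\sum_{j\leq k/2}\max_{i'}\chi(j,i',u)\leq^\times2^{2k/3}\,\m(k,u),
\]
where $i'$ ranges over all labels of $j$-blocks.
\end{lem}

\begin{proof}
A distinguished block remains distinguished for as long as it is alive. The last block of a word in $A_{j,i,u}$ dies while ordinary, so it is never distinguished. If $i\neq*$, it follows that no legal proper extension of this word ends in a block with label $i$. Thus for fixed $i\neq*$ the sets $A_{j,i,u}$, which are pairwise disjoint, have a prefix-free union. This gives
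\[
\sum_{j\geq i}\sum_u w_i2^{-j-1}\chi(j,i,u)\leq\sum_{j\geq i}\sum_u\M(A_{j,i,u})\leq1.
\]
Hence the computable function $(k,u)\mapsto\sum_{i\leq k/2}w_i^22^{-(k-i)-1}\chi(k-i,i,u)$ has sum at most $\sum_iw_i$. The first inequality now follows from the coding theorem.

By our bound on the number of uses of (B), the left side of the second inequality has sum at most $2^{k/2+3}$ over all $u$. After division by $2^{2k/3}$ it is therefore summable over $(k,u)$, and the coding theorem applies again.
\end{proof}

\subsection{Describing a member}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $d$ witness the regularity of $g$, and let $a\geq d+3$ be a constant to be chosen at the end. Then $|W_{j+a}|\geq2^{j+3}$ for all $j$. From each $y_0y_1\cdots\in\QQ$ form a sequence by writing $y_j$ on the first $2^{j+3}$ positions of $W_{j+a}$, for each $j$, and zeros elsewhere. These sequences form a $\Pi^0_1$ class $\P$. If $n\in W_k$ and $k>a$, then the first $n$ bits of such a sequence contain the blocks $y_0,\dots,y_{k-a-1}$ and are determined by $n$, $a$ and $y_0,\dots,y_{k-a}$. By \eqref{eq-Q} and Lemma~\ref{lem-M}(iii), $\P$ has rate $g$.

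Let $E$ be infinite. Choose $k_1<k_2<\cdots$ in $E$ so that $k_{p+1}>2k_p$ and the parameters for all $j\leq k_p$ have settled before stage $\lfloor k_{p+1}/2\rfloor$. Put $i_j=k_p-j$ if $k_p/2<j\leq k_p$ for some $p$, and $i_j=*$ otherwise. Let $y_j$ be the $j$-block with label $i_j$ that is distinguished in the limit. If $l<l'$ and $i_l=i_{l'}\neq*$, then $l\leq k_p$ and $l'>k_{p+1}/2$ for some $p$, so $y_l$ is distinguished at the start of stage $l'$. Hence $y_0y_1\cdots\in\QQ$. Let $X$ be the corresponding member of $\P$.

Consider the following prefix-free machine, which depends neither on $E$ nor on our choice of $a$. It reads $k$ and $a$ in unary, where $d+3\leq a\leq k$. For each $j\leq k-a$, it reads a label $i$, a counter $r$, two numbers $\ell_j\leq\ell_j'\leq2^{j+2}$, and then a string $z$ of length $\ell_j'-\ell_j$. It runs the construction until $|b_{j,i}|\geq\ell_j$ and forms the $j$-block $(i,r,v)$, where $v$ is $(b_{j,i}\uh\ell_j)z$ followed by zeros. It lays out these blocks as above and outputs the first $n_k$ bits. Apart from the strings $z$, the input has length $O(k^2)$.

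Given $k$ and $s$, we can list the finitely many inputs with first entry $k$ whose lengths $\ell_j$ have all been reached by the start of stage $s$. The machine halts on each of them. So we can compute a time $f(k,s)$ such that each such input $\pi$, with output $x$, satisfies $K_{f(k,s)}(x)\leq|\pi|+O(1)$. We take $f$ to be strictly increasing in both arguments.

Let $k=k_p>a$ be large enough that $n_k\in W_k$. We describe $X\uh n_k$ by taking $\ell_j$ to be the length of $b_{j,i_j}$ at the start of stage $s$, and $\ell_j'$ its final length. For $k/2<j\leq k-a$ the label $i_j=k-j$ is at least $a$. Lemma~\ref{lem-bits} therefore gives
\begin{align*}
K_{f(k,s)}(X\uh n_k)&\leq\sum_{j\leq k-a}\ \sum_{u\geq s}\chi(j,i_j,u)+ck^2\\
&\leq C\Bigl(2^{-k/3}+\sum_{i\geq a}(i+1)^42^{-i}\Bigr)2^k\Lambda(k,s)+ck^2
\end{align*}
for all $s$, where $C$ and $c$ are independent of $a$ and $E$.

Put $t_0(n)=f(g(n),0)$. Given $s\geq t_0(n_k)=f(k,0)$, let $s'$ be largest with $f(k,s')\leq s$. Then $K_s\leq K_{f(k,s')}$, and by Lemma~\ref{lem-tails}(ii),
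\[
\Lambda(k,s')\leq C'\Lambda(k,f(k,s'+1))\leq C'\Lambda(k,s),
\]
with $C'$ again independent of $a$ and $E$. It remains to choose $a$ so that $CC'\sum_{i\geq a}(i+1)^42^{-i}\leq\eps/2$. The required inequality then holds for all large $k_p$.
\end{proof}

\section{Characterizing the members of deep classes}\label{sec-converse}

Lathrop and Lutz \cite{LL99} studied a refinement of strong depth, called recursive depth, in which the better compression must itself be found within a computable time bound. We consider a uniform notion of this kind that asks for a saving of just one bit.

Call $X\in\cs$ \emph{effectively deep} if there is a partial computable function $\Psi$, with pairs of numbers as values, that has the following property. Whenever $\phi_e$ is a time bound $t$, the value $\Psi(e)=(N,e')$ is defined, $\phi_{e'}$ is a time bound $t'$, and
\[
K^{t'}(X\uh n)<K^t(X\uh n)\qquad\text{for all }n\geq N.
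\]

\begin{thm}\label{thm-converse}
A sequence is a member of a deep $\Pi^0_1$ class if and only if it is effectively deep.
\end{thm}

For the harder direction we use a fact familiar from algorithmic statistics (see \cite{VS17}): the strings that are compressed further after $\Omega$ is known to within $2^{-k}$ have total weight $O(2^{-k})$.

\begin{proof}
Let $X$ belong to a class $\P$ of rate $g$, and let $t=\phi_e$ be a time bound. By Theorem~\ref{thm-main}(ii) and the bound $\m(k)\geq^\times(k+1)^{-2}$, we can compute from $e$ an $N$ such that $K(\sigma)<K^t(\sigma)$ for all $\sigma\in T$ with $|\sigma|\geq N$. Let $t'(n)$ be the least $u$ such that each $\sigma$ with $N\leq|\sigma|\leq n$ either lies outside $T[u]$ or satisfies $K_u(\sigma)<K^t(\sigma)$. Then $t'$ is a time bound whose index is computable from $e$. So $X$ is effectively deep.

Conversely, let $\Psi$ witness that $X$ is effectively deep. Recall the function $s(k,v)$ from Section~\ref{subsec-tails}. By the recursion theorem with parameters, there is a computable function $e(k,v)$ such that, for $v<2^k$,
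\[
\phi_{e(k,v)}(n)=
\begin{cases}
0&\text{if $\Psi(e(k,v))$ does not halt within $n$ steps,}\\
s(k,v)&\text{otherwise.}
\end{cases}
\]
The computation $\Psi(e(k,v))$ must halt, even when $s(k,v)$ is undefined. Indeed, if it did not, then $\phi_{e(k,v)}$ would be the time bound $0$, and $\Psi$ halts on every index of a time bound. Write $(N(k,v),e'(k,v))$ for its value. Let $h$ be a computable increasing function such that $h(k)$ exceeds $N(k,v)$ and the running time of $\Psi(e(k,v))$ for all $v<2^k$.

Let $\P$ be the class of all $Y$ satisfying the following for all $k$ and $v<2^k$: if $s=s(k,v)$ and $u=\phi_{e'(k,v)}(h(k))$ are both defined, then
\[
K_u(Y\uh h(k))<K_s(Y\uh h(k)).
\]
This is a $\Pi^0_1$ class. If $s(k,v)$ is defined, then $\phi_{e(k,v)}$ is a time bound with value $s(k,v)$ at $h(k)$. In that case $u$ is defined too, and the inequality holds for $X$. Hence $X\in\P$.

Finally, let $v$ be correct for $k$ and let $s=s(k,v)$. Every $\sigma\in T_{h(k)}$ satisfies $K(\sigma)<K_s(\sigma)$, so that $\m(\sigma)\leq2(\m(\sigma)-\m_s(\sigma))$. Summing, we get $\m(T_{h(k)})\leq2\delta_s\leq2^{1-k}$. By Lemma~\ref{lem-M}(ii), $\M(T_{h(k)})\leq^\times(k+1)^22^{-k}$, and $\P$ is deep.
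\end{proof}

\section{Beyond deep $\Pi^0_1$ classes}\label{sec-beyond}

For every computable order $g$ we have
\[
\delta_n\geq\m(g^{-1}(g(n)+1))\geq^\times(g(n)+1)^{-2}.
\]
So every deep class satisfies $\M(T_n)\leq^\times\delta_n^2$. On the scale given by $\delta_n$, we can say exactly which hypotheses imply strong depth.

\begin{thm}\label{thm-threshold}
Let $\psi:[0,1]\to[0,\infty)$ be a non-decreasing computable real function. The following are equivalent.
\begin{itemize}
\item[(i)] $\psi(0)=0$.
\item[(ii)] Every member of every $\Pi^0_1$ class with $\M(T_n)\leq^\times\delta_n\psi(\delta_n)$ is strongly deep.
\end{itemize}
\end{thm}

\begin{proof}
If $\psi(0)>0$, then $\delta_n\leq^\times\delta_n\psi(\delta_n)$, and (ii) fails by Proposition~\ref{prop-shallow} below.

Suppose that $\psi(0)=0$. Let $\P$ be as in (ii), let $t$ be a computable time bound, and put $p=2^{-K^t}\leq\m$. Write $T_{\geq n}$ for the set of strings in $T$ of length at least $n$. By Lemma~\ref{lem-M}(i), $p(T_{\geq n})\leq^\times\delta_n\psi(\delta_n)$. As $\psi$ is computable, hence continuous, there is a computable $h$ such that
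\begin{equation}\label{eq-modulus}
\delta_n\leq2^{-h(k)}\quad\Longrightarrow\quad p(T_{\geq n})<4^{-k}\delta_n.
\end{equation}

We enumerate sets $V_k$ by running the following process for each $v<2^{h(k)}$. Wait for $n_0=s(h(k),v)$ to be defined. Given $n_i$, search for $u>n_i$ such that $\Omega_u\leq(v+1)2^{-h(k)}$ and the set $F=\{\sigma\in T[u]: n_i\leq|\sigma|<u\}$ satisfies
\[
p(F)\leq4^{-k}(\Omega_u-\Omega_{n_i}).
\]
If one is found, put $F$ into $V_k$ and set $n_{i+1}=u$.

By telescoping, each process contributes $p$-weight at most $4^{-k}2^{-h(k)}$. Thus $p(V_k)\leq4^{-k}$. Now consider the process for the $v$ that is correct for $h(k)$. Its condition on $\Omega_u$ always holds, and $\delta_{n_i}\leq2^{-h(k)}$. As $u\to\infty$, the two sides of the last displayed inequality tend to $p(T_{\geq n_i})$ and $4^{-k}\delta_{n_i}$. By \eqref{eq-modulus}, every search of this process succeeds. So $V_k$ contains all but finitely many strings of $T$.

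The function $\sigma\mapsto\sum_{k:\sigma\in V_k}2^kp(\sigma)$ is lower semicomputable with finite sum. By the coding theorem, $K^t(\sigma)-K(\sigma)\geq k-O(1)$ on $V_k$, with a constant independent of $k$. Hence every member of $\P$ is strongly deep.
\end{proof}

\subsection{A shallow member at the threshold}

We obtain shallowness from a computable summable function that is infinitely often as large as $\m$. This is the idea behind Solovay functions \cite{BDNM15}, which are used for a similar purpose in \cite{BP24}.

\begin{prop}\label{prop-shallow}
There is a $\Pi^0_1$ class with $\M(T_n)\leq^\times\delta_n$ that has a shallow member. In particular, a negligible $\Pi^0_1$ class can have a shallow member.
\end{prop}

\begin{proof}
We first build an auxiliary sequence $Z$. After stage $s$ we have a chain of strings $\tau_0\prec\dots\prec\tau_r$, with $\tau_0$ empty and $|\tau_r|=s$. For $i\geq1$, the string $\tau_i$ has \emph{weight} $2^{-i}$. Some strings will be \emph{marked}. We start with $r=0$.

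At stage $s+1$, for $1\leq i\leq r$, call $\tau_i$ \emph{compressed} if $\m_s(|\tau_i|)>2^{-i}$. Call it \emph{overloaded} if $\M_s(\tau_i)$ exceeds $2^{-i}$ plus the total weight of its marked extensions. Let $i$ be least such that $\tau_i$ is compressed or overloaded, and mark $\tau_i$ if it is overloaded. If there is no such $i$, let $i=r+1$. Discard $\tau_i,\dots,\tau_r$, and let the new last element $\tau_i$ of the chain be the string $\rho_{s+1}=\tau_{i-1}0\cdots01$ of length $s+1$. Write $w(s+1)=2^{-i}$ for its weight. No string created later extends a discarded one.

Let $\mu(\sigma)$ be the total weight of the strings $\tau\succeq\sigma$ that are ever marked. For marked $\tau$ we have $\mu(\tau)\leq\M(\tau)$, since no extension of $\tau$ is marked after $\tau$. Summing over the minimal marked strings, we see that the marked strings have total weight at most $1$. So do the compressed strings, as their lengths are distinct. The weight discarded at a stage is at most twice that of the shortest string discarded, and the strings never discarded have total weight at most $1$. Hence $\sum_sw(s)\leq5$, and $w(s)\leq^\times\m(s)$.

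In particular each weight is assigned only finitely often, so each $\tau_i$ has a final value. From now on $\tau_i$ denotes this value. Let $n_i=|\tau_i|$ and $Z=\bigcup_i\tau_i$. For $i\geq1$ we have
\begin{equation}\label{eq-final}
\m(n_i)\leq2^{-i}=w(n_i)\qquad\text{and}\qquad\M(\tau_i)\leq2^{-i}+\mu(\tau_i).
\end{equation}
Let $i\geq1$ and $n_i\leq n<n_{i+1}$. No marked string is a prefix of $Z$. The minimal marked extensions of $\tau_i$ that are incomparable with $Z\uh n$ form a prefix-free set together with $Z\uh n$. Therefore
\[
\M(Z\uh n)+\mu(\tau_i)-\mu(Z\uh n)\leq\M(\tau_i).
\]
By \eqref{eq-final} and Lemma~\ref{lem-tails}(iii), this yields
\begin{equation}\label{eq-Z}
\M(Z\uh n)\leq2w(n_{i+1})+\mu(Z\uh n)\leq3\sum_{u>n}w(u)\leq^\times\delta_n.
\end{equation}

By Corollary~\ref{cor-all-rates}, there is an infinite computable tree $R$ whose class of paths $[R]$ has rate $\lfloor\log(n+1)\rfloor$. Let $\P$ be the $\Pi^0_1$ class of all joins $Y\oplus A$ such that
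\begin{itemize}
\item every prefix of $Y$ that ends in $1$ is some $\rho_s$ that is never discarded;
\item if $b=0$ or $Y(b-1)=1$, and $Y$ is zero on $[b,n)$, then $A\uh[b,n)\in R$.
\end{itemize}
For $Y\oplus A\in\P$, either $Y=Z$, or $Y=\tau_i0^\omega$ for some $i$ and the tail of $A$ from position $n_i$ lies in $[R]$. Let $n\geq1$ and $l=\lfloor n^{1/4}\rfloor$. Then each member has either $Y\uh l=Z\uh l$ or a tail of $A$ in $[R]$ that starts at some $b<l$. By Lemma~\ref{lem-M}(iii) and \eqref{eq-Z},
\[
\M(T_{2n})\leq^\times\M(Z\uh l)+\sum_{b<l}\frac{(b+1)^2}{n-b+1}\leq^\times\delta_l+\frac1l.
\]
Lemma~\ref{lem-tails}(iii),(iv) gives $1/l\leq^\times\delta_l\leq^\times\delta_{2(l+1)^4}\leq\delta_{2n+1}$. Hence $\M(T_{2n})\leq^\times\delta_{2n+1}$, and by monotonicity $\M(T_n)\leq^\times\delta_n$ for all $n$.

It remains to find a shallow member. On each interval $[n_i,n_{i+1})$, let $A$ be the leftmost string in $R$ of the length of that interval. Then $X=Z\oplus A\in\P$. The same recipe, applied to $\rho_s$ in place of $Z$, gives a computable sequence of strings $\sigma_s$ of length $2s$ with $\sigma_{n_i}\prec X$. We have $w(s)\leq^\times\m(\sigma_s)$ and $w$ is computable, so there is a computable time bound $t$ with $w(s)\leq^\times2^{-K^t(\sigma_s)}$. By \eqref{eq-final},
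\[
\m(\sigma_{n_i})\leq^\times\m(n_i)\leq w(n_i)\leq^\times2^{-K^t(\sigma_{n_i})}.
\]
Thus $K^t-K$ is bounded on infinitely many prefixes of $X$.
\end{proof}

\subsection{Separating depth notions}

We close by showing that Theorem~\ref{thm-threshold} applies to sequences that lie in no deep class. This also separates strong depth from order-depth by an entire $\Pi^0_1$ class. The separation in \cite[Theorem 22]{BP24} uses a low deep set due to Downey, McInerney and Ng \cite{DMN17}.

\begin{thm}
There is a nonempty $\Pi^0_1$ class with $\M(T_n)\leq^\times\delta_n^2$ that has no order-deep member. All of its members are strongly deep, and none belongs to a deep $\Pi^0_1$ class.
\end{thm}

\begin{proof}
Let $(x_s)_{s\in\omega}$ be a computable enumeration of $\emptyset'$ without repetitions, and let $I_s=[2^{s+1},2^{s+2})$. We use markers $0,1,2,\dots$. At stage $s$, we lift all placed markers $k\geq x_s$ and then place the least unplaced marker on $I_s$. The marker placed is at most $s$. Marker $k$ is lifted at most $k+1$ times, and it is placed for good at some stage $s_k$. We have $s_0<s_1<\cdots$, and no number $\leq k$ enters $\emptyset'$ after stage $s_k$.

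We fix bits as follows. When marker $k$ is placed on $I_s$, fix all but the first $2^{k+1}$ bits of $I_s$ to be $0$. At each stage $u$ while it stays there, consider the strings of length $2^{s+2}$ that agree with the bits of $I_s$ fixed so far. If their $\M_u$-weight exceeds $2^{-k}$, fix one more bit of $I_s$ so as to exclude at least half of it. This happens fewer than $2^{k+1}$ times. If the marker is lifted, fix the remaining bits of $I_s$ to be $0$. Let $\P$ be the nonempty $\Pi^0_1$ class of sequences that begin with $00$ and agree with all fixed bits.

Given $n\geq4$, let $s=\lfloor\log n\rfloor-2$ and let $k$ be least with $s_k>s$. Then $\M(T_n)\leq2^{1-k}$: this is trivial for $k=0$ and is ensured by marker $k-1$ otherwise. The stage $s_k$ can be computed from $k$ and the number of times marker $k$ is lifted. So by Lemma~\ref{lem-tails},
\[
(k+1)^{-4}\leq^\times\m(s_k)\leq\delta_s\leq^\times\delta_{2^{s+3}}\leq\delta_n.
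\]
Hence $\M(T_n)\leq^\times\delta_n^2$, and all members of $\P$ are strongly deep by Theorem~\ref{thm-threshold}.

Let $X\in\P$ and $n=2^{s_k+2}$. By the end of stage $s_k$, all bits of $X\uh n$ have been fixed, except possibly the first $2^{j+1}$ bits of $I_{s_j}$ for $j\leq k$. So $X\uh n$ can be recovered, in time computable from $n$, from these bits, $k$, and the number of times marker $k$ is lifted. Thus $K^t(X\uh n)\leq^\times2^k$ for some computable time bound $t$. If $X$ were $G$-deep for a computable order $G$, we would get $G(s_k)\leq G(n)\leq^\times2^k$. This would give a computable bound on $s_k$ and make $\emptyset'$ computable. So $X$ is not order-deep, and by Theorem~\ref{thm-main} it lies in no deep class.
\end{proof}

\end{document}
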